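# Single-Sink Stochastic Routing Without Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

A network operator wishes to connect requests to a common destination without exceeding the edge capacities. Each request has a known value and a random size, which is revealed only after the request has been irrevocably assigned a path. No size exceeds an $\alpha\le 1$ fraction of the smallest capacity, and the goal is to maximize the expected value routed. Chawla and Roughgarden introduced this problem in 2006. The best known approximation for general networks, due to Gupta and Karandikar, is logarithmic.

We give a polynomial-time constant-factor approximation to the optimal adaptive policy in every directed or undirected network. We then show that the loss vanishes with the request sizes: a policy that never risks an overflow obtains a $1-O(\sqrt\alpha)$ fraction of the optimum, however large the network is. Our policies need only the mean sizes, and they work when the requests arrive in an arbitrary fixed order. In that setting the rate $\sqrt\alpha$ is optimal.

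We also consider requests with different destinations. In directed acyclic and undirected graphs on $n$ nodes we lose a factor of $O(\sqrt n)$, which matches the integrality gap for deterministic sizes.

## 1 Introduction

Many networks carry traffic from scattered sources to one place: backups to a data center, sensor readings to a gateway, video feeds to a studio. When a connection is opened, the operator must decide whether to admit it and which route to give it. She usually knows how much bandwidth such a connection uses on average. She learns how much this one uses only once it is running, and by then it is too late to move it.

If the sizes were known, the problem would be single-sink unsplittable flow, which has constant-factor approximations as long as every request fits on every edge [DGG99]. If the network were a single edge, it would be stochastic knapsack, which also has constant-factor approximations [DGV08]. Chawla and Roughgarden [CR06] introduced the common generalization and gave policies for planar networks. Gupta and Karandikar [GK17] obtained a logarithmic approximation for all networks. Whether a constant factor is possible has remained open.

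The obstacle is that a request is blocked as soon as any one edge of its path is full. Even if each edge is rarely full, a long path may meet different competitors on each edge, and one of these encounters is then likely to go badly. A natural remedy is *confluent* routing, in which paths that meet stay together, so that each request competes only within one tree. But making a flow confluent can force some tree to be overloaded by a logarithmic factor [CKL+07].

We show that it suffices to control the load *ahead of* each request, in a suitable order, and only in expectation. This can be done with no logarithmic loss.

### 1.1 Our Contributions

We compare against the optimal adaptive policy, which knows the size distributions, chooses the order of the requests, and may risk overflows. All of our policies are *online*, meaning that they handle the requests in any fixed order. A policy is *safe* if it never risks an overflow. Table 1 summarizes the guarantees for $k$ requests and $n$ nodes.

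**Theorem** (see Theorem 3.1). *Single-sink stochastic routing has a polynomial-time constant-factor approximation. For $\alpha<1$, there is also a safe $\frac{1-\alpha}{64}$-approximation.*

These policies draw all paths in advance and react to the observed sizes only by rejecting requests. The main tool is a randomized confluent rounding under which the load of each tree is a martingale (Lemma 3.2).

| Setting | Previous guarantee | This paper |
|---|---|---|
| Single sink | $\Omega(1/\log k)$ [GK17] | $\Omega(1)$ |
| Single sink, small $\alpha$ | $1-O(\sqrt{\alpha\log(\lvert E\rvert/\alpha)})$, by independent rounding | $1-O(\sqrt\alpha)$ |
| Arbitrary pairs, acyclic graphs | $\Omega(1/\sqrt{n\log k})$ [GK17] | $\Omega(1/\sqrt n)$, also for undirected graphs |

*Table 1: Fraction of the optimal adaptive value obtained in polynomial time.*

#### Small Requests

When requests are small, one expects to lose almost nothing. Independent rounding achieves this through a union bound over the edges, which requires $\alpha\ll 1/\log|E|$. We remove the dependence on the network.

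**Theorem** (see Theorem 4.1 and Claim 4.6). *There is a polynomial-time safe online $(1-O(\sqrt\alpha))$-approximation in every single-sink network. No online policy can guarantee more than $1-\Omega(\sqrt\alpha)$, even on a single edge.*

As a consequence, the $1-O(1/\sqrt K)$ prophet inequality for $K$ identical units extends to all single-sink networks with capacities at least $K$, even when paths are irrevocable (Corollary 4.5).

#### Beyond a Single Sink

Our rounding also applies when all traffic passes through one node. This leads to a guarantee for arbitrary source–destination pairs.

**Theorem** (see Theorem 5.1). *Stochastic routing with arbitrary destinations has a polynomial-time $\Omega(1/\sqrt n)$-approximation in directed acyclic graphs and in undirected graphs.*

### 1.2 Related Work

*Stochastic Routing.* The model is due to [CR06], where it is stated with a single source. The two versions are equivalent by reversing the edges. We use the linear relaxation based on mean sizes from [DGV08, CR06]. The idea of limiting interference through flows that are confluent on edges comes from [GK17]. That work also gives a constant factor on trees and studies arbitrary pairs.

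*Confluent and Unsplittable Flows.* Chen et al. [CKL+07] round a fractional flow to a confluent one with logarithmic congestion. They also show that a third of the total demand can be routed with no congestion, but this guarantee does not account for values. Two of the three operations in Lemma 3.2, and the argument that some operation always applies, are taken from their algorithm. The third operation is a dependent rounding step in the style of [GKPS06]. Lemma 4.2 adapts the demand-doubling technique for single-sink unsplittable flow [KS01, Sku02].

*Online Allocation.* For general packing problems with stochastic arrivals, near-optimal algorithms need capacities that are logarithmic in the number of resources [DJSW19]. For one resource with $K$ units, the optimal loss is $\Theta(1/\sqrt K)$ [HKS07, Ala14]. Dinev and Weinberg [DW24] attain it by keeping consumption close to its expectation at all times. We use their rule and their random-walk approach, and sharpen the analysis so that the rule can run at many scales at once. Alon et al. [AGP+25] obtain a loss of $O(\sqrt{\log K/K})$ for $K$-fold matroid unions. Matroid guarantees do not suffice here, since keeping the accepted set routable may require moving earlier requests.

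## 2 Model and Preliminaries

We are given a directed or undirected graph $G=(V,E)$ with $n$ nodes and capacities $c_e\ge1$. There are $k$ requests. Request $i$ has a source $s_i$, a destination $t_i\neq s_i$ reachable from it, a value $v_i\ge0$, and a random size $S_i\in[0,\alpha]$ with mean $\mu_i>0$. The sizes are independent, and $\alpha\le1$. Until Section 5, all requests have the same destination $t$.

*Policies.* A policy repeatedly picks a new request $i$ and a simple $s_i$–$t_i$ path whose edges all have positive residual capacity. The size $S_i$ is then revealed and subtracted from the residual capacity of each edge of the path. The request *succeeds*, and earns $v_i$, if none of these capacities becomes negative. We write $OPT$ for the optimal expected value.

A policy is *safe* if it only uses paths whose residual capacities are all at least $\alpha$. It is *online* if it routes or rejects each request on arrival, where the arrival order is fixed in advance and unknown to the policy. Our policies know $G$, $c$, $\alpha$ and the tuples $(s_i,t_i,v_i,\mu_i)$, and nothing more about the distributions.

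*The Relaxation.* Let $LP$ be the optimum of the following program, in which $P$ ranges over the simple $s_i$–$t_i$ paths:

$$
\begin{aligned}
\max\quad&\sum_i v_ix_i\\
\text{s.t.}\quad&x_i=\sum_P x_{i,P}\le1&&\forall i,\\
&\sum_i\sum_{P\ni e}\mu_ix_{i,P}\le c_e&&\forall e,\\
&x_{i,P}\ge0&&\forall i,P.
\end{aligned}
$$

This is a multicommodity flow problem, so an optimal solution with polynomial support can be found in polynomial time.

**Lemma 2.1.** $OPT\le(1+\alpha)LP$.

*Proof.* Fix a policy, and let $x_{i,P}$ be the probability that it sends $i$ along $P$. This decision is independent of $S_i$, so $\sum_i\sum_{P\ni e}\mu_ix_{i,P}$ is the expected load of $e$. The load never exceeds $c_e+\alpha\le(1+\alpha)c_e$. Hence $x/(1+\alpha)$ is feasible, and the policy earns at most $\sum_iv_ix_i$. ∎

A policy *$\beta$-rounds* a feasible solution $x$ if each request $i$ succeeds with probability at least $\beta x_i$. For optimal $x$, such a policy is a $\frac{\beta}{1+\alpha}$-approximation. Capacities above $k$ can be lowered to $k$ without affecting the program, so we assume $c_e\le k$.

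With a single sink, $x$ gives a flow $f\le c$ that sends $\mu_ix_i$ from each $s_i$ to $t$. We always cancel directed cycles in such a flow, including opposite flows on an undirected edge. Its support is then a directed acyclic graph with no edge leaving $t$.

## 3 General Single-Sink Networks

Section 3.1 states the constant-factor guarantee and develops the rounding behind it. Section 3.2 turns the rounded flow into a policy. We have not optimized the constants.

### 3.1 Our Main Result

**Theorem 3.1.** *Let $x$ be a feasible solution for a single-sink instance.*

1. *If $\alpha<1$, a polynomial-time safe online policy $\frac{1-\alpha}{32}$-rounds $x$.*
2. *For every $\alpha\le1$, a polynomial-time online policy $\frac1{1024}$-rounds $x$.*

*For optimal $x$, these policies earn at least $\frac{1-\alpha}{64}OPT$ and $\frac1{2048}OPT$, respectively.*

We describe the rounding abstractly, since we use it again in Section 4. Let $H$ be a simple directed acyclic graph with a set $Z$ of *terminals*, which have no outgoing arcs. There is a finite set of *pieces*. Piece $p$ has a rational mass $m_p>0$, its own *origin* $o_p\notin Z$ with no incoming arcs, and a path from $o_p$ to some terminal.

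**Lemma 3.2.** *Suppose that the paths through each node of $H$ have total mass at most $\lambda$. A randomized polynomial-time algorithm finds a linear order $\preceq$ on the pieces and, for each piece $p$, a path $Q_p$ from $o_p$ to a terminal $z(p)$, with the following properties.*

1. *If $z(p)\ne z(q)$, then $Q_p$ and $Q_q$ are node-disjoint.*
2. *For $A\subseteq Z$, let $R(p,A)$ be the total mass of the pieces $q\preceq p$ with $z(q)\in A$. For every piece $p$, terminal $z$, set $A$ and $b>0$, conditioned on $z(p)=z$,*

$$
\mathbb E[R(p,A)]\le\lambda|A|
\qquad\text{and}\qquad
\Pr\big[R(p,A)>\lambda|A|+b\big]\le\frac{2\lambda^2|A|}{b^2}.
$$

*Proof.* We contract nodes into terminals one at a time, while maintaining a flow on the remaining graph. Initially this flow is the sum of the given paths, weighted by their masses. Let $m(v)=m_p$ if $v=o_p$, and $m(v)=0$ otherwise. Let $g(z)$ be the current flow into terminal $z$. We maintain two invariants:

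- The outflow of each remaining non-terminal $v$ equals its inflow plus $m(v)$, and is at most $\lambda$.
- Every terminal satisfies $g(z)\le\lambda$.

Arcs with zero flow and isolated non-terminals are deleted. Let $H'$ be the current graph, without isolated terminals, together with a reversed copy of every arc that enters a terminal. While an arc remains, we apply the first applicable operation below, breaking ties deterministically.

**Contract.** Suppose a node $v$ has just one outgoing arc, and this arc enters a terminal $z$. Assign $v$ to $z$, delete $v$, and redirect its incoming arcs to $z$, merging parallel arcs. This lowers $g(z)$ by $m(v)$. In the original graph, $v$ has an out-neighbor that is either $z$ or a node already assigned to $z$. Record one such neighbor as the *successor* of $v$.

**Cancel.** Suppose $H'$ has a simple directed cycle of length at least $3$. Decrease the flow on the arcs that it uses forward, and increase the flow on those that it uses in reverse, all at the same rate, until some arc vanishes.

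The cycle enters a terminal forward and leaves it in reverse, so $g$ does not change. It always leaves a non-terminal forward. If it also enters that node forward, the inflow and outflow fall equally. Otherwise neither changes. Both invariants are therefore preserved.

**Shift.** Suppose neither operation applies. Let $C$ be a strongly connected component of $H'$ with no leaving arc. Every node of $H'$ has an outgoing arc, so $|C|\ge2$. Every arc inside $C$ lies on a simple cycle, which must have length $2$. As the current graph is acyclic, each such arc joins a non-terminal and a terminal and is present in both directions.

The underlying undirected graph on $C$ is therefore a tree, since an undirected cycle would allow a cancellation. Because no arc leaves $C$, this tree contains all outgoing arcs of its non-terminals and all incoming arcs of its terminals. Its non-terminals have degree at least $2$, since no contraction applies. So every leaf is a terminal with exactly one incoming arc.

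Take the tree path between two leaves $z$ and $z'$. It has an even number of arcs. Let $\xi^-$ and $\xi^+$ be the smallest flows on its odd-numbered and even-numbered arcs, respectively. Draw $\xi\in\{\xi^+,-\xi^-\}$ with $\mathbb E[\xi]=0$. Add $\xi$ to the odd-numbered arcs and subtract it from the even-numbered arcs.

Some arc vanishes, and no outflow changes. The only changes to $g$ are that $g(z)$ gains $\xi$ and $g(z')$ loses $\xi$. Each of $z,z'$ is fed by a single node whose outflow is at most $\lambda$, so $g(z),g(z')\le\lambda$ still holds.

**Output.** Each operation reduces the number of arcs and takes polynomial time. In particular, a cycle to cancel can be found by searching, for each arc $(v,v')$ of $H'$, for a $v'$–$v$ path that avoids the arc $(v',v)$. All flows remain integer multiples of a common unit.

An origin always has positive outflow, so it is eventually contracted. Let $z(p)$ be the terminal to which $o_p$ is assigned, and obtain $Q_p$ by following successors. All non-terminal nodes of $Q_p$ are assigned to $z(p)$, which proves the first property. Define $q\preceq p$ if $o_q$ is contracted *no earlier* than $o_p$.

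**The mass ahead of a piece.** Condition on the execution up to the moment just before $o_p$ is contracted. This determines $z(p)$. Let $R$ be the mass contracted into terminals of $A$ from this moment on. Let $\Gamma=\sum_{z\in A}g(z)$, and let $\Gamma_0\le\lambda|A|$ be its value at this moment. At termination, $\Gamma=0$ and $R=R(p,A)$.

Contractions and cancellations leave $R+\Gamma$ unchanged, and shifts preserve its expectation. Hence $\mathbb E[R(p,A)]=\Gamma_0$. To bound the variance, consider

$$
\Phi=(R+\Gamma)^2-\sum_{z\in A}g(z)^2+2\lambda\Gamma .
$$

Contracting mass $m$ into a terminal of $A$ raises $-\sum g(z)^2$ by at most $2\lambda m$ and lowers $2\lambda\Gamma$ by exactly $2\lambda m$. A shift with exactly one endpoint in $A$ raises both $(R+\Gamma)^2$ and $\sum g(z)^2$ by $\mathbb E[\xi^2]$ in expectation, so it preserves $\mathbb E[\Phi]$. A shift with both endpoints in $A$ lowers $\mathbb E[\Phi]$ by $2\mathbb E[\xi^2]$. No other operation changes $\Phi$.

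Thus $\Phi$ is a supermartingale, and $\mathbb E[R(p,A)^2]\le\Gamma_0^2+2\lambda\Gamma_0$. The variance of $R(p,A)$ is therefore at most $2\lambda^2|A|$, and Chebyshev's inequality gives the tail bound. Averaging over the executions with $z(p)=z$ completes the proof. ∎

We will use the order $\preceq$ through the following fact.

**Observation 3.3.** *Suppose each piece $p$ in a collection satisfies $z(p)\in A$ and $R(p,A)\le\tau$. Then the collection has total mass at most $\tau$.*

*Proof.* If $p$ is the $\preceq$-largest piece of the collection, then $R(p,A)$ counts all of its pieces. ∎

We now apply the rounding to the network. Each edge $e$ is divided into $\ell_e$ parallel *lanes*, where $1\le\ell_e\le c_e$ is an integer.

**Lemma 3.4.** *Let $f$ be a flow that sends $\mu_iy_i$ from each $s_i$ to $t$, with $f_e\le\lambda\ell_e$, and let $\tau>0$. In polynomial time we can split each $y_i$ into weights $\pi_p$, one for each piece $p$ of request $i$. We can then randomly give each piece an $s_i$–$t$ path, assign it to a tree, and mark some pieces as kept, so that:*

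1. *The paths using an edge $e$ belong to at most $\ell_e$ trees.*
2. *In each tree, the kept pieces satisfy $\sum_p\pi_p\mu_{i(p)}\le\tau$, where $i(p)$ is the request of $p$.*
3. *Each piece is kept with probability at least $1-\lambda/\tau$.*

*Proof.* Spread $f_e$ equally over the lanes of $e$. Decompose the resulting flow into polynomially many paths, each belonging to one request. Each path is a piece $p$. Its mass $m_p$ is its flow, and $\pi_p=m_p/\mu_{i(p)}$.

Let $H$ have a node for each lane and an origin for each piece. Its arcs join each origin to the first lane of its path, and join consecutive lanes of each path. The terminals are the lanes entering $t$. This graph is acyclic and each node carries mass at most $\lambda$, so Lemma 3.2 applies.

Give $p$ the path corresponding to $Q_p$, and let the pieces with a common terminal form a tree. Keep $p$ if $R(p,\{z(p)\})\le\tau$. Each lane is used by at most one tree, which gives the first property. The second is Observation 3.3, and the third follows from Markov's inequality. ∎

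### 3.2 Admitting Requests

We state the admission rule in a form that also covers Section 5. A *$(d,\tau)$-plan* gives each request a set of *options*. Option $p$ has a probability $\pi_p$, a path for the request, and a set of at most $d$ *bins*. We require that:

- The probabilities of each request's options sum to at most $1$.
- Each edge $e$ has at most $\ell_e$ designated bins, and every option whose path uses $e$ contains one of them.
- For each bin, the options containing it satisfy $\sum_p\pi_p\mu_{i(p)}\le\tau$.

**Lemma 3.5.** *Fix a $(d,\tau)$-plan, and let $\Pi_i$ be the total probability of the options of request $i$.*

1. *If $\alpha<1$ and $\ell_e=\lfloor c_e\rfloor$, there is a safe online policy under which each $i$ succeeds with probability at least $\big(1-\frac{d\tau}{1-\alpha}\big)\Pi_i$.*
2. *If $\ell_e=\max\{1,\lfloor c_e/2\rfloor\}$, there is an online policy under which each $i$ succeeds with probability at least $\frac{1-4d\tau}{4}\Pi_i$.*

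*Proof.* Each request independently draws at most one option, according to the probabilities $\pi_p$. It is rejected if it draws none. The *load* of a bin is the total size routed so far through options containing it. The load of an edge is at most the total load of its designated bins. When request $i$ arrives, each bin has expected load at most $\tau$, and the loads are independent of the draw and the size of $i$.

For the first part, route the request if all bins of its option have load at most $1-\alpha$. Bin loads then never exceed $1$. Each edge of the path has residual capacity at least $c_e-(\ell_e-1)-(1-\alpha)\ge\alpha$, so the policy is safe. Markov's inequality and a union bound give the claimed probability.

For the second part, call $i$ *large* if $\mu_i>\frac12$ and *small* otherwise. At the start, we randomly choose one of the two classes to serve.

With probability $\frac14$ we serve only large requests, and route one if none of its bins has been used. Each bin then holds at most one request. The path has residual capacities at least $c_e-(\ell_e-1)\ge1$, so the request succeeds. A given bin has been used with probability at most $2\tau$. Thus a large request succeeds with overall probability at least $\frac14(1-2d\tau)\Pi_i$.

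With probability $\frac34$ we serve only small requests, and route one if all of its bins have load at most $\frac14$. This condition holds with probability at least $1-4d\tau$. Bin loads never exceed $\frac54$, so the path has residual capacities at least $c_e-\frac54(\ell_e-1)-\frac14\ge\frac34$. By Markov's inequality, $S_i\le\frac34$ with probability at least $\frac13$. Thus a small request succeeds with overall probability at least $\frac34\cdot\frac13(1-4d\tau)\Pi_i$. ∎

*Proof of Theorem 3.1.* The kept pieces of Lemma 3.4 form a $(1,\tau)$-plan whose bins are the trees. We take $\tau=2\lambda$, so that $\mathbb E[\Pi_i]\ge y_i/2$.

For the first part, let $\ell_e=\lfloor c_e\rfloor\ge c_e/2$, $\lambda=\frac{1-\alpha}4$ and $y=\frac\lambda2x$. The corresponding flow satisfies $f_e\le\lambda\ell_e$. By Lemma 3.5, request $i$ succeeds with probability at least $y_i/4=\frac{1-\alpha}{32}x_i$.

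For the second part, let $\ell_e=\max\{1,\lfloor c_e/2\rfloor\}\ge c_e/4$, $\lambda=\frac1{16}$ and $y=x/64$. Again $f_e\le\lambda\ell_e$, and request $i$ succeeds with probability at least $y_i/16=x_i/1024$. Lemma 2.1 gives the approximation ratios. ∎

## 4 Small Requests

We next show that the ratio tends to $1$ as $\alpha\to0$, uniformly over all networks.

**Theorem 4.1.** *For every feasible solution $x$ of a single-sink instance, a polynomial-time safe online policy $(1-290\sqrt\alpha)$-rounds $x$. For optimal $x$, it earns at least $(1-291\sqrt\alpha)OPT$.*

A constant fraction of each edge can no longer be left unused, so requests must share their reserve capacity. We gather them into a binary hierarchy of groups. Once a group is large, most of its traffic is predictable and leaves for the sink on dedicated paths. Only a narrow stream continues to the parent group, where its fluctuations are pooled with those of its sibling. Each edge carries at most one stream per level, so the reserves it needs form a geometric series.

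We measure sizes in units of $\alpha$, so that $S_i\in[0,1]$ and $c_e\ge K:=1/\alpha$. If $K\ge k$, all requests can safely be routed on arbitrary paths, so assume $K<k$. Let $r$ be the largest power of two with $r^2\le K$. Since $r>\sqrt K/2$, it suffices to $(1-\frac{145}r)$-round $x$. We may therefore assume $r\ge256$. Set

$$
J=\log_2r^2,\qquad L=\lceil\log_2k\rceil>J,\qquad u=32r,\qquad\rho=1-\frac{53}r .
$$

### 4.1 A Hierarchy of Groups

Let $f\le\rho c$ be an acyclic flow that sends $\rho\mu_ix_i$ from each $s_i$ to $t$. All paths below lie in its support, so any concatenation of them is a simple path.

Give request $i$ a total of $N_i=\lceil2^L\rho\mu_ix_i\rceil$ pieces, each of mass $2^{-L}$ and located at $s_i$. Rounding up adds at most $k2^{-L}\le1$ to the total supply. By flow integrality, the pieces can be sent to $t$ by a flow $F$ in the support of $f$, whose values are multiples of $2^{-L}$ and satisfy $F_e\le f_e+2$. Add dummy pieces at $t$ until the number of pieces is divisible by $2^{L+J}$. There are $O(k^2)$ pieces in total.

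We arrange the pieces as the leaves of complete binary trees, whose nodes we call *groups*. Leaves have level $-L$ and roots have level $J$, so the leaves below a level-$j$ group have total mass $2^j$. The *width* of level $j$ is $w_j=\min\{2^j,u\}$.

**Lemma 4.2.** *In polynomial time we can find such an arrangement and a hub $h(A)\in V$ for every group $A$, where the hub of a leaf is its location, together with the following paths:*

1. *A link from each non-root group's hub to its parent's hub. Links of the same level are edge-disjoint.*
2. *An exit from $h(A)$ to $t$ for each group $A$ whose level satisfies $2^j>u$, and an additional spare exit for each root.*

*Let $\chi_j(e)\in\{0,1\}$ count the level-$j$ links through $e$, and let $\nu(e)$ count the exits through $e$, including spare exits. Then*

$$
\sum_{j<J}w_j\chi_j(e)+u\,\nu(e)\le F_e+u. \tag{1}
$$

*Proof.* We build the levels from the bottom up. At level $j$ we hold a flow to $t$ whose values are multiples of $w_j$, and in which every level-$j$ group supplies $w_j$ at its hub. At level $-L$ this flow is $F$.

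To build level $j+1$, place a token for each level-$j$ group at its hub. Scan the nodes in topological order, with $t$ last. At a node $v$, pair up the tokens present, and let each pair form a parent group with hub $v$. If one token is left over and $v\ne t$, then $v$ has positive supply, so some outgoing edge carries flow at least $w_j$. Move the token along that edge and subtract $w_j$ from its flow. This moves the token's supply along with it. The total number of tokens is even, so none is left over at $t$.

The trajectory of a token is its group's link. Each node sends out at most one token, so these links are edge-disjoint. Each new group now supplies $2w_j$ at its hub. There are two cases.

If $2^j<u$, then $w_{j+1}=2w_j$. Consider the edges whose flow is an odd multiple of $w_j$. Every node other than $t$ meets an even number of them, and hence so does $t$. Split these edges into undirected cycles and push $w_j$ around each cycle. All values become nonnegative multiples of $w_{j+1}$, the supplies are unchanged, and no edge gains more than $w_j$.

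If $2^j\ge u$, then $w_{j+1}=w_j=u$. Decompose the flow into paths of value $u$, two for each new group. Make one of the two the group's exit, and remove it from the flow.

At level $J$, the remaining flow decomposes into one path of value $u$ for each root. These are the spare exits. Every link and exit was subtracted from the flow, and each edge gained at most $\sum_{j:2^j<u}2^j<u$ in total. This proves (1). ∎

Each level that uses an edge needs room there for at least one full-size request. The number of levels grows with $\log k$, so this alone would reintroduce a logarithm. We therefore replace all links below level $-J$ by a single confluent routing.

Call the groups of level $-J$ *base groups*. Each piece has a path to the hub of its base group, formed by links of lower levels. Let $H$ have a node for each edge in the support of $f$, an origin for each piece, and a terminal for each base group. Its arcs join consecutive elements of these paths. An edge carries mass at most $\sum_{j<-J}2^j<r^{-2}$, and a terminal receives mass exactly $r^{-2}$.

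Apply Lemma 3.2 with $\lambda=r^{-2}$. Each piece $p$ gets a new base group $z(p)$ and a path $Q_p$ in $G$ from its location to $h(z(p))$. Paths to different base groups are edge-disjoint.

From now on, we use only the levels $-J\le j\le J$. Let $A_j(p)$ be the level-$j$ ancestor of $z(p)$, and say that $p$ *belongs* to these groups. We identify a level-$j$ group with the set of $2^jr^2$ base groups below it. A piece $p$ is *kept* if

$$
R(p,A_j(p))\le2^j+2^{j/2}\qquad\text{for all }-J\le j\le J.
$$

By Lemma 3.2, each of these conditions fails with probability at most $2r^{-2}$. Since $r\ge256$,

$$
\Pr[p\text{ is not kept}]\le\frac{2(2J+1)}{r^2}\le\frac1r. \tag{2}
$$

By Observation 3.3, the kept pieces belonging to any level-$j$ group have total mass at most $2^j+2^{j/2}$.

### 4.2 A Near-Optimal Safe Policy

Fix the outcome of the construction above. When request $i$ arrives, it draws at most one of its pieces, each with probability $(1-\frac2r)\rho x_i/N_i$. Let $a_i(A)$ be $\mu_i$ times the probability that it draws a kept piece belonging to $A$. Each piece contributes at most $(1-\frac2r)2^{-L}$ to this quantity, so a level-$j$ group satisfies

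$$
\sum_ia_i(A)\le\Big(1-\frac2r\Big)\big(2^j+2^{j/2}\big). \tag{3}
$$

The *reserve* of level $j$ is $b_j=r\,2^{(j-J)/4}$. Writing $\kappa=1/(1-2^{-1/4})<6.3$, we have

$$
b_j\ge\max\{1,2^{j/2}\}\qquad\text{and}\qquad\sum_jb_j\le\kappa r .
$$

**Admission.** Let $Y(A)$ be the total size of the accepted requests whose drawn pieces belong to $A$. A level-$j$ group $A$ is currently *closed* if $Y(A)>b_j+\sum_{i'}a_{i'}(A)$, where the sum is over all requests already processed. We accept a request if it draws a kept piece $p$ and none of the groups $A_j(p)$ is closed.

**Routing.** An exit is *full* once the total size sent along it is at least $u$. An accepted request follows $Q_p$ and then the links of $A_{-J}(p),A_{-J+1}(p),\dots$. It leaves through the exit of the first of these groups that has an exit which is not full. If there is no such group, it takes the spare exit of its root. This path is determined before the size is revealed.

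The admission rule is that of [DW24], applied to every group. Their analysis bounds the probability that a group is closed by $O(1/b_j)$, which is too large at the low levels. The next lemma also uses the fact that those groups are light.

**Lemma 4.3.** *Let $A$ be a level-$j$ group, and let $M=\sum_ia_i(A)$. Then $Y(A)\le M+b_j+1$ at all times. When any given request arrives, $A$ is closed with probability at most $7M/b_j^3$.*

*Proof.* Number the requests in arrival order, and write $a_i=a_i(A)$ and $b=b_j$. Let $D_i$ be the value of $Y(A)$ after request $i$, minus $a_1+\dots+a_i$. If $D_{i-1}\le b$, then $D_i\le b+1$. Otherwise $A$ is closed and $D_i\le D_{i-1}$. Hence $D_i\le b+1$ for all $i$, which gives the first statement.

Let $X_l=S_l$ if request $l$ draws a kept piece belonging to $A$, and $X_l=0$ otherwise. These variables are independent and lie in $[0,1]$. The variable $X_l$ has mean $a_l$ and variance at most $a_l$. Moreover, $D_l-D_{l-1}\le X_l-a_l$.

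Fix $i$ and consider the time-reversed walk

$$
W_s=\sum_{l=i-s+1}^{i}(X_l-a_l),\qquad0\le s\le i.
$$

Suppose $A$ is closed after request $i$, so that $D_i>b$. Then $W_s\ge D_i-D_{i-s}>-1$ for every $s$, and $W_i\ge D_i>b$. Let $\widehat W$ be the walk stopped when it first reaches a value of at most $-1$. It suffices to bound $\Pr[\widehat W_i>b]$.

The stopped walk has mean zero and stays above $-2$. In this range, $\varphi(\omega)=\omega^3+6\omega^2$ is nonnegative. A mean-zero step $\xi\in[-1,1]$ with variance $\sigma^2$ satisfies

$$
\mathbb E[\varphi(\omega+\xi)]-\varphi(\omega)=(3\omega+6)\sigma^2+\mathbb E[\xi^3]\le(3\omega+7)\sigma^2 .
$$

The right-hand side is nonnegative, so it also bounds the change after the walk has stopped. Summing over the steps and using $\mathbb E[\widehat W_s]=0$ gives $\mathbb E[\varphi(\widehat W_i)]\le7M$. As $\varphi(\omega)>b^3$ for $\omega>b$, Markov's inequality completes the proof. ∎

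Combining the first statement with (3), we get

$$
Y(A)\le2^j+3b_j\quad\text{at every level }j,\qquad Y(A)\le2^J\quad\text{for a root}. \tag{4}
$$

The second bound holds because $(1-\frac2r)(r^2+r)+r+1=r^2-1$.

**Lemma 4.4.** *The policy is safe.*

*Proof.* Fix any draws and any sizes in $[0,1]$, and consider the end of the execution. Let $\mathrm{out}(A)$ be the load on the link of $A$, or on its spare exit if $A$ is a root. We prove by induction on the level $j$ that

$$
\mathrm{out}(A)\le w_j+3b_j,\qquad\text{and}\qquad\mathrm{out}(A)\le u\ \text{ if $A$ is a root}. \tag{5}
$$

If $2^j\le u$, then $\mathrm{out}(A)=Y(A)$, and (4) applies. Otherwise, $A$ and its descendants have $2^j/u-1$ exits, not counting a spare exit. If all of them are full, then $\mathrm{out}(A)\le Y(A)-(2^j-u)$, and (5) again follows from (4).

In the remaining case, let $A'$ be a highest group in the subtree of $A$ that has an exit which is not full. No request has gone past this exit, so $\mathrm{out}(A')=0$. Walk up from $A'$ to $A$. Each step goes from a group $B'$ of some level $l$, with sibling $B''$, to a parent $B$ whose exit is full. By induction,

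$$
\mathrm{out}(B)\le\mathrm{out}(B')+\mathrm{out}(B'')-u\le\mathrm{out}(B')+3b_l .
$$

Hence $\mathrm{out}(A)\le3\kappa r<19r<u$, which proves (5).

Now fix an edge $e$. The paths $Q_p$ through $e$ all lead to one base group, so by (4) they carry at most $r^{-2}+3\le4$. A level-$j$ link carries at most $w_j+3b_j$, and every exit carries at most $u+1$. By (1) and $F_e\le\rho c_e+2$, the load of $e$ is at most

$$
4+19r+\Big(1+\frac1u\Big)(\rho c_e+2+u)\le\Big(\rho+\frac1r\Big)c_e+52r\le c_e ,
$$

where the last step uses $c_e\ge r^2$.

This bound holds for all sizes in $[0,1]$, including when the request about to be routed has size $1$. Every edge of its path therefore has residual capacity at least $1$, which is $\alpha$ in the original units. ∎

*Proof of Theorem 4.1.* By Lemma 4.4, every accepted request succeeds. Fix the outcome of the construction in Section 4.1 and a kept piece $p$ of request $i$. The states of the groups when $i$ arrives are independent of its draw. By Lemma 4.3 and (3), some $A_j(p)$ is closed with probability at most

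$$
7\sum_{j=-J}^{J}\frac{2^j+2^{j/2}}{b_j^3}
=\frac7r\sum_{j=-J}^{J}\Big(2^{(j-J)/4}+2^{-(j+J)/4}\Big)
\le\frac{14\kappa}r<\frac{89}r .
$$

Summing over the pieces of $i$ and using (2), request $i$ succeeds with probability at least

$$
\Big(1-\frac2r\Big)\Big(1-\frac{53}r\Big)\Big(1-\frac1r\Big)\Big(1-\frac{89}r\Big)x_i\ge\Big(1-\frac{145}r\Big)x_i .
$$

There are $O(k^2)$ pieces and groups, so the policy runs in polynomial time. Lemma 2.1 gives the approximation ratio. ∎

Because the guarantee holds for each request separately, the standard reduction from contention resolution [FSZ21] gives a prophet inequality.

**Corollary 4.5.** *Consider a single-sink network with capacities at least $K$. Unit-size requests arrive in a fixed order, and reveal on arrival independent nonnegative values drawn from known distributions. There is an online policy that never changes a path and earns a $1-290/\sqrt K$ fraction of the expected offline optimum.*

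*Proof.* Let $x_i$ be the probability that the offline optimum serves $i$. Averaging its routings shows that $x$ is feasible. Call $i$ *active* if its value $V_i$ lies in the top $x_i$-quantile of its distribution, breaking ties at random. The expected offline optimum is at most $\sum_i\mathbb E[V_i\mathbf 1\{i\text{ is active}\}]$.

If $K\ge k$, we serve everyone. Otherwise we run the policy of Theorem 4.1 with $\alpha=1/K$. Only active requests draw a piece, and their drawing probabilities are divided by $x_i$. The draws then have the same joint distribution as before. So, conditioned on being active and on its value, each request is served with probability at least $1-290/\sqrt K$. ∎

### 4.3 Limits of Online and Safe Policies

The dependence on $\alpha$ cannot be improved at either end of its range. Both examples use a single edge of capacity $1$. The first is an analogue of the $K$-unit lower bound of [HKS07].

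**Claim 4.6.** *For every integer $K\ge1$ and $\alpha=1/K$, there is an instance on which every online policy earns at most $(1-\Omega(\sqrt\alpha))OPT$. This holds even if the policy is unsafe and knows the distributions and the order.*

*Proof.* All values are $1$. First come $K$ requests of size $\alpha$. They are followed by $K$ requests whose sizes are uniform on $\{0,\alpha\}$. Let $X\sim\mathrm{Bin}(K,\frac12)$ count the nonzero sizes among the latter. Routing the random requests first and then filling the edge shows that $OPT\ge\frac32K$.

Suppose an online policy routes $K-q$ of the first requests. It can then route at most $\min\{X,q\}$ random requests of nonzero size. Each decision is independent of the size of the request concerned, so in expectation it routes at most $2\mathbb E[\min\{X,q\}]$ random requests in total. Its expected value is at most

$$
K-q+2\mathbb E[\min\{X,q\}]=\tfrac32K-\mathbb E|X-q| .
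$$

Since $K/2$ is a median of $X$, we have $\mathbb E|X-q|\ge\mathbb E|X-K/2|=\Omega(\sqrt K)$. ∎

For the second example, let $\frac23\le\alpha<1$ and take many unit-value requests of size $2(1-\alpha)$. A safe policy routes only one of them, while $OPT=\lfloor\frac1{2(1-\alpha)}\rfloor$. The factor $1-\alpha$ in Theorem 3.1 is therefore necessary for safe policies (cf. [CR06]).

## 5 Beyond a Single Sink

We now allow each request its own destination. The relaxation then has an integrality gap of $\Omega(\sqrt n)$, even for deterministic unit sizes on a grid [GVY97]. For deterministic sizes, Chekuri, Khanna and Shepherd [CKS06] match this gap in acyclic and undirected graphs. They observe that either short paths carry much of the value, or a single node does. Combining their case distinction with Lemma 3.4 gives the same bound for random sizes.

**Theorem 5.1.** *Let $G$ be a directed acyclic graph or an undirected graph, and let $\alpha\le1$. For arbitrary pairs $(s_i,t_i)$, a polynomial-time online policy earns $\Omega(OPT/\sqrt n)$.*

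*Proof.* Let $x$ be an optimal solution of the relaxation, and let $\ell_e=\max\{1,\lfloor c_e/2\rfloor\}\ge c_e/4$. Call a path *short* if it has at most $\sqrt n$ edges, and *long* otherwise.

**Short paths carry value at least $LP/2$.** Let $\tau=\frac1{8\sqrt n}$, and let the bins be the lanes. Request $i$ draws each short path $P$ with probability $\tau x_{i,P}/4$, together with a uniformly random lane of each edge of $P$. These options can be sampled without being listed. The expected size drawn on a lane of $e$ is at most $\tau c_e/(4\ell_e)\le\tau$, so this is a $(\sqrt n,\tau)$-plan. By Lemma 3.5, we earn at least $\frac18\cdot\frac\tau4\cdot\frac{LP}2=\Omega(LP/\sqrt n)$.

**Long paths carry value at least $LP/2$.** Each long path has more than $\sqrt n$ nodes. By averaging, the paths through some node $v^*$ carry value at least $LP/(2\sqrt n)$. Restrict $x$ to these paths and divide it by $256$, and call the result $y$. Split each request into two *halves*, one joining $s_i$ to $v^*$ and one joining $v^*$ to $t_i$. Together, all halves put flow at most $c_e/256\le\ell_e/64$ on each edge $e$.

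Apply Lemma 3.4 with sink $v^*$, $\lambda=\frac1{64}$ and $\tau=\frac1{16}$. In an undirected graph we apply it once, to all halves together. In an acyclic graph, the first halves and the second halves use disjoint sets of edges, so we apply it to each family separately, reversing the edges for the second. A half whose two ends coincide is treated as a single piece of weight $y_i$ that is always kept and has no edges and no tree. In either case, each edge $e$ is used by at most $\ell_e$ trees.

For each request with $y_i>0$, create an option for every pair $(p,p')$ of kept pieces, one from each half. Its probability is $\pi_p\pi_{p'}/y_i$, and its bins are the trees of $p$ and $p'$. Its path is a simple $s_i$–$t_i$ path contained in the concatenation of their paths.

The options involving a piece $p$ have total probability at most $\pi_p$, so this is a $(2,\tau)$-plan. Both pieces of a pair are kept with probability at least $1-2\lambda/\tau=\frac12$, so $\mathbb E[\Pi_i]\ge y_i/2$. By Lemma 3.5, request $i$ succeeds with probability at least $y_i/16$, and we earn $\Omega(LP/\sqrt n)$.

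In both cases, Lemma 2.1 completes the proof. ∎
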